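# Good for Games Automata: From Specifications to Games Without Determinization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-games (GFG) automata can replace deterministic automata in synthesis, and they can be exponentially smaller. To profit from this, one has to find a small GFG automaton without first building a large one. We show that this is always possible once alternation is allowed.

Given nondeterministic Büchi automata for a language and for its complement, we construct an alternating GFG parity automaton for the language, with the least possible number $s$ of states, in time polynomial in the input and in $s$. In particular, an LTL formula $\varphi$ can be translated into a smallest such automaton in time $2^{O(|\varphi|)}s^{O(1)}$. Corresponding bounds follow for games and Markov decision processes with LTL objectives. We also give formulas of size $O(n)$ on which the translation takes time $2^{O(n)}$, whereas every equivalent deterministic automaton has $2^{2^{\Omega(n)}}$ states.

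## 1 Introduction

The classical way to solve a game whose winning condition is an LTL formula takes two exponential steps. One translates the formula into a nondeterministic automaton, and the other determinizes it. Henzinger and Piterman proposed good-for-games automata as a way around the second step [HP06], and Colcombet independently introduced the same notion as history-determinism [Col09].

Much is now known about how small these automata can be. Nondeterministic GFG co-Büchi automata can be exponentially smaller than deterministic ones [KS15]. Boker and Lehtinen developed the theory of alternating GFG automata and asked how much alternation adds [BL19]. For parity conditions, the gap to deterministic automata turned out to be singly exponential [BKLS20].

A small automaton is only useful, however, if it can be found. The construction of [HP06] did not improve on determinization in experiments [KMBK14]. Later work includes incremental constructions governed by the width of the input automaton [KM19], a translation for eventually safe properties [IK19], and a direct translation from LTL to chains of co-Büchi automata [EK24]. To our knowledge, none of these has a polynomial time bound in terms of the smallest GFG automaton for the specification. There are polynomial minimization algorithms for GFG co-Büchi automata [AK22] and for layered automata [CLW26]. Their input must already be GFG, so they apply only after the expensive step.

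In this article we give a construction whose cost is governed by the best possible output. Let $s(L)$ be the least number of states of an alternating GFG parity automaton for $L$. This is at most the size of every deterministic parity automaton for $L$, and of every nondeterministic GFG one. **From nondeterministic Büchi automata for $L$ and its complement, we compute an alternating GFG parity automaton with $s(L)$ states, in time polynomial in the input and in $s(L)$** (Theorem 8). The input automata need not be GFG, and the degree of the polynomial does not depend on the number of priorities. For an LTL formula, the two input automata come from the formula and its negation. Thus the second exponential is paid only when every GFG parity automaton has to pay it.

In the first part of the article we describe the target automaton. It is essentially the canonical layered automaton of Casares, Löding and Walukiewicz [CLW26], which generalizes the construction of [AK22]. The model, its history-determinism and its probabilistic reading are due to them. We present it through Fischer covers, the form that our algorithm needs, and prove all the properties that we use. These include a comparison of its size with that of an arbitrary alternating GFG automaton. For Muller languages and nondeterministic automata, such a comparison appears in [CCFL24].

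In the second part we compute this automaton. Each layer consists of minimal deterministic presentations of languages that are given nondeterministically. In general, finding these is PSPACE-hard even when they are tiny. We overcome this by playing the two Büchi automata against each other. They extend a word in turn, building an alternating chain in the sense of Wagner [Wag79], until one of them is stuck. The resulting word may be exponentially long, but it has a short description. It serves as a counterexample in a learning procedure adapted from Angluin [Ang87] and Rivest and Schapire [RS93]. Whenever the learned automaton grows too large, we use it to synchronize the unknown target further, and start again.

Finally, we show that the gain can be a full exponential. An exponential gap between GFG and deterministic automata was known for LTL-definable languages [IK19]. We obtain it with formulas that are themselves exponentially smaller than the GFG automata, which is what an exponential speedup requires.

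## 2 Preliminaries

**Words and automata.** A *residual* of $L\subseteq\Sigma^\omega$ is a language $u^{-1}L=\{w\mid uw\in L\}$.

An *alternating parity automaton* is $\mathcal G=(\Sigma,Q,\iota,\delta)$, where each $\delta(q,a)$ is built with $\wedge$ and $\vee$ from atoms $(i,q')\in\mathbb N\times Q$. A play on a word starts in $\iota$. In state $q$, with next letter $a$, Eve resolves the disjunctions and Adam the conjunctions of $\delta(q,a)$ until an atom $(i,q')$ is reached. The *priority* $i$ is emitted and the play moves to $q'$. Eve wins if the least priority emitted infinitely often is even. The word is accepted if she has a winning strategy.

Automata with priorities on states, as in [BL19], are a special case. Moving priorities from transitions to states multiplies the number of states by the number of priorities.

We write NBW for a nondeterministic Büchi word automaton. Every NBW with $n$ states has an equivalent deterministic parity automaton with at most $2n^n n!$ states and $2n$ priorities [Pit07]. We use this fact only in the analysis.

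**Good-for-games automata.** An automaton for $L$ is *GFG* if Eve has one strategy that wins on all words in $L$, and Adam has one that wins on all words outside $L$. These strategies may depend only on the letters read so far, including the current one, and on the earlier choices. We use two results of [BL19]:

- The two strategies can be chosen to have finite memory.
- The product of such an automaton with a game whose winning condition is $L$ has the same winner as the game.

We write $s(L)$ for the least number of states of an alternating GFG parity automaton for $L$.

**Labeled graphs.** All graphs are finite and have labeled edges, and $|G|$ is the number of vertices of $G$. A *cycle* is a nonempty closed path, not necessarily simple. SCC stands for strongly connected component.

We write $\mathrm{Fact}(G)$ for the set of labels of finite paths of $G$. The *follower set* $\mathrm{Fol}(v)$ consists of the labels of finite paths from $v$, and $G\cdot x$ is the set of endpoints of paths labeled $x$. A graph is *deterministic* if no vertex has two outgoing edges with the same label. In that case
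$$|G\cdot xyz|\le |G\cdot y|. \tag{1}$$

A graph is *irreducible* if it is strongly connected and has an edge. For an irreducible $G$ we have:

- **(G1)** If $\mathrm{Fact}(G)$ is contained in a finite union of factor-closed languages, then it is contained in one of them. Otherwise, we could join a counterexample for each of them into one path.
- **(G2)** If a factor-closed language contains $\mathrm{Fol}(v)$ for some vertex $v$, then it contains $\mathrm{Fact}(G)$.
- **(G3)** Up to isomorphism, there is exactly one irreducible deterministic graph $C$ with $\mathrm{Fact}(C)=\mathrm{Fact}(G)$ whose vertices have pairwise distinct follower sets. This *Fischer cover* of $G$ has a word $z$ with $|C\cdot z|=1$. If $G$ is deterministic, then $C$ is obtained by merging vertices with equal follower sets ([Fis75]; see [LM95, Section 3.3]).

**Compressed words.** Our algorithm stores words as straight-line programs. These are acyclic lists of rules, each defining a word as a letter or as the concatenation of two earlier words. In polynomial time one can compute the length of such a word, cut it at a position given in binary, and raise it to a power given in binary. By Boolean matrix multiplication, one can also compute which pairs of vertices it connects in a given graph.

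## 3 The Target Automaton

In Sections 3–5 we fix a language $L$, an NBW $\mathcal N_+$ for $L$, and an NBW $\mathcal N_-$ for its complement. Let $N$ be their total number of states and let $\kappa=2^{2N^2}$. Let $R$ be the graph of residuals of $L$, with an $a$-edge from $u^{-1}L$ to $(ua)^{-1}L$. "Polynomial time" always allows a dependence on $N$, $|\Sigma|$ and $|R|$.

**Components.** A *component* is an irreducible deterministic $\Sigma$-labeled graph $T$, together with a residual $L_t$ for every vertex $t$, such that $L_{t\cdot a}=a^{-1}L_t$ whenever $t$ has an $a$-successor $t\cdot a$. For example, the irreducible SCCs of $R$ are components.

An infinite path from $t$ has *sign* $+$ if it spells a word of $L_t$, and sign $-$ otherwise. The sign of a cycle is that of its infinite repetition.

We regard paths of $T$ as words over the set $\Delta_T$ of its edges. A *graph over $T$* is an irreducible $\Delta_T$-labeled graph $D$ in which the label of every path is a path of $T$. Every vertex $d$ of $D$ then lies over a unique vertex of $T$, and inherits its residual $L_d$. Edges inherit letters, and cycles and infinite paths inherit signs. We view $T$ as a graph over itself.

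For a sign $\sigma$, consider the product of $D$ and $\mathcal N_\sigma$, with labels in $\Delta_T$. Restrict it to the pairs $(d,p)$ such that some word $u$ with $u^{-1}L=L_d$ leads $\mathcal N_\sigma$ from an initial state to $p$. These pairs are found by reachability in $R\times\mathcal N_\sigma$. Let $D^\sigma$ be the disjoint union of those irreducible SCCs of this product that contain an accepting state.

**Lemma 1.** Let $D$ be a graph over $T$.

(a) If an infinite path of $D$ has sign $\sigma$, then a suffix of its label is the label of a path of $D^\sigma$.

(b) Every nonempty finite path of $D^\sigma$ extends, by at most $2|D^\sigma|$ edges, to a cycle of $D^\sigma$ of sign $\sigma$.

Hence a nonempty word is in $\mathrm{Fact}(D^\sigma)$ if and only if it is a factor of the label of a cycle of $D$ of sign $\sigma$.

*Proof.* By symmetry, let $\sigma=+$. For (a), suppose that the path starts in $d$ and spells $w\in L_d$. Choose $u$ with $u^{-1}L=L_d$ and an accepting run of $\mathcal N_+$ on $uw$. The part of the run after $u$ gives a path in the product. This path eventually stays in one SCC, which contains an accepting state.

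For (b), continue the path to an accepting state and then back to its first vertex $(d,p)$. If the resulting cycle spells $v$, then $v^\omega$ is accepted from $p$, so $v^\omega\in L_d$.

The last claim follows from (b), and from (a) applied to the repetition of a cycle. ∎

**Lemma 2.** Let $z_1,\dots,z_j$ be cycles of a component, with alternating signs, such that $z_i^\kappa$ is a prefix of $z_{i+1}$ for all $i<j$. Then $j\le 2N$.

*Proof.* All the cycles start at the same vertex $t$. Take a deterministic parity automaton for $L$ with at most $\kappa$ states and $2N$ priorities. By repeatedly reading the letters of $z_j$ from a state with language $L_t$, we find a cycle of the automaton that reads a power of $z_j$ and starts at a state with language $L_t$.

This cycle begins by reading $z_{j-1}^\kappa$. By the pigeonhole principle, it contains a cycle that reads a power of $z_{j-1}$, again from a state with language $L_t$. Continuing, we get $j$ nested cycles that are alternately accepting and rejecting. Their least priorities are pairwise distinct. ∎

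A nonempty word $x\in\mathrm{Fact}(D)$ is *decisive* for $D$ if all cycles of $D$ whose label contains $x$ have the same sign. Any two decisive words occur on a common cycle, so they give the same sign. We call it the *sign of $D$*.

**Lemma 3.** Every graph $D$ over a component has a decisive word. Such a word, in compressed form, and the sign of $D$ can be computed in polynomial time.

*Proof.* Let $z_1$ be the label of a simple cycle of $D$, and compute its sign using $\mathcal N_+$. Suppose that $z_i$ labels a cycle of sign $\sigma$. We test whether $z_i^\kappa\in\mathrm{Fact}(D^{-\sigma})$.

If not, then $z_i^\kappa$ is decisive, with sign $\sigma$, by Lemma 1. Otherwise, Lemma 1(b) gives a short word $y$ such that $z_{i+1}=z_i^\kappa y$ labels a cycle of sign $-\sigma$. Finding $y$ only requires the endpoints of a path labeled $z_i^\kappa$.

By Lemma 2 there are at most $2N$ rounds. Each adds $2N^2$ squaring rules and the word $y$ to the straight-line program. ∎

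**Children.** Let $T$ be a component of sign $\sigma$, and put $F_T=\mathrm{Fact}(T^{-\sigma})$. Among the languages $\mathrm{Fact}(S)$, for the SCCs $S$ of $T^{-\sigma}$, keep those that are maximal under inclusion. Their Fischer covers, one for each language, are the *children* of $T$. Let $K_T$ be the disjoint union of the children, so that $\mathrm{Fact}(K_T)=F_T$.

Each child is a graph over $T$. The *parent* of one of its vertices is the vertex of $T$ over which it lies. Replacing each label by its letter turns the child into a component, with the same sign.

**Lemma 4.** Let $T$ be a component of sign $\sigma$.

(a) Every cycle of $T$ of sign $-\sigma$ is in $F_T$. Every infinite path of $T$ of sign $-\sigma$ has a suffix that labels a path of $K_T$.

(b) The vertices of $K_T$ have pairwise distinct follower sets. Every child $C$ has a word $z_C\in\mathrm{Fact}(C)$ with $|K_T\cdot z_C|=1$.

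(c) Let $D$ be a graph over $T$ of sign $\sigma$, and let $x$ be decisive for $D$. If $C$ is a child with $\mathrm{Fact}(C)\subseteq\mathrm{Fact}(D)$, then $x\notin\mathrm{Fact}(C)$.

(d) Every child has sign $-\sigma$. A sequence of components, each a child of the previous one, has length at most $2N$.

*Proof.* (a) The first claim follows from Lemma 1. For the second, Lemma 1(a) gives a suffix all of whose prefixes are in $F_T$. Some vertex of $K_T$ can read infinitely many of these prefixes. By determinism it can read the whole suffix.

(b) Vertices of the same child have distinct follower sets by (G3), and vertices of different children by (G2). For every child $C'\neq C$, maximality gives a word in $\mathrm{Fact}(C)\setminus\mathrm{Fact}(C')$. Join these words and the word of (G3) into one path of $C$, and let $z_C$ be its label.

(c) Let $S$ be an SCC of $T^{-\sigma}$ with $\mathrm{Fact}(S)=\mathrm{Fact}(C)$. If $x\in\mathrm{Fact}(S)$, then $x$ is a prefix of the label $v$ of a cycle of $S$ of sign $-\sigma$. All powers of $v$ are then in $\mathrm{Fact}(D)$, so some power labels a cycle of $D$. This cycle contains $x$ and has sign $-\sigma$, a contradiction.

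(d) A child $C$ of sign $\sigma$ would contradict (c) with $D=C$. Now let $T_{i+1}$ be a child of $T_i$ for $1\le i<j$. Choose vertices $t_i\in T_i$ such that $t_i$ is the parent of $t_{i+1}$, and a cycle $y_i$ at $t_i$ that contains a decisive path of $T_i$. Put $v_j=y_j$ and $v_i=v_{i+1}^\kappa y_i$, where $v_{i+1}$ is projected to $T_i$. Then $v_i$ has the sign of $T_i$. Lemma 2 applies to the projections of $v_j,\dots,v_1$ to $T_1$. ∎

**The automaton.** Start with the irreducible SCCs of $R$ and take children repeatedly. The vertices of $R$ and of all the children so obtained form a forest under the parent relation. We call them *nodes*. The roots are the vertices of $R$, and there are at most $2N$ levels. A node counts as its own ancestor, and as lying below itself.

Every root has an $a$-successor in $R$ for every letter $a$. If a non-root node $p$ has an $a$-successor, then the parent of $p\cdot a$ is the $a$-successor of the parent of $p$.

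A root has priority $0$ if it lies in an irreducible SCC of sign $+$, and priority $1$ otherwise. Every other node has the priority of its parent plus one. By Lemma 4(d), the nodes of a component have even priority exactly when its sign is $+$.

The automaton $\mathcal A_L$ has the leaves of the forest as its states. Its initial state is any leaf below the root $L$. From a leaf $q$, on a letter $a$, it acts as follows.

1. It finds the deepest ancestor $p$ of $q$ that has an $a$-successor, and emits the priority of $p$.
2. It moves to a leaf below $p\cdot a$. Eve chooses this leaf if the priority is odd, and Adam if it is even.

The *age* of a non-root node, at a given time, is the length of the longest suffix of the input read so far that is spelled by a path ending in that node. A choice in step 2 is *senior* if $p\cdot a$ is a leaf, or if the chosen leaf lies below a node of maximal age among the nodes with parent $p\cdot a$.

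**Lemma 5.** Consider a play of $\mathcal A_L$ on $w$, and let $i$ be the least priority emitted infinitely often. If infinitely many of the choices that accompany priority $i$ are senior, then $i$ is even if and only if $w\in L$. Consequently, $\mathcal A_L$ is a GFG automaton for $L$.

*Proof.* The root above the current state follows $R$, so it eventually stays in one SCC. From then on, priorities correspond to levels of the forest. Once no priority below $i$ is emitted, the ancestor of priority $i$ follows an infinite path in a single component $T$. This path has sign $+$ if and only if $w\in L$.

Suppose that the claim fails, so that the path and $T$ have opposite signs. By Lemma 4(a), from some time $t_0$ on, an infinite path of $K_T$ lies over the path. Therefore every later senior choice with priority $i$ selects a node on a path of $K_T$ that has read the input since time $t_0$.

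There are finitely many maximal such paths, one for each starting node, and eventually all the finite ones have ended. The next senior choice with priority $i$ then selects a node of $K_T$ that can read the entire remaining input. After that, only priorities above $i$ are emitted, a contradiction.

Finally, let Eve always make senior choices. She makes all the choices that accompany odd priorities, so she wins on every word in $L$. Symmetrically, Adam wins on every word outside $L$. ∎

## 4 Size

To bound the running time in terms of $s(L)$, we have to compare the forest with an arbitrary alternating GFG automaton. The difficulty is that the two players' strategies for that automaton may use a large memory, while we want to count only its states.

**Proposition 6.** The automaton $\mathcal A_L$ has $s(L)$ states.

Fix an alternating GFG parity automaton $\mathcal G$ for $L$. We view it as a graph whose vertices are its states and the occurrences of subformulas in its transition conditions.

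- A state $g$ has an edge with letter $a$ to $\delta(g,a)$.
- A disjunction belongs to Eve and a conjunction to Adam. Both have edges to their operands.
- An atom $(i,g)$ has one edge, of priority $i$, to $g$.

Every cycle contains both a letter and a priority.

Let $T$ be $R$, a component, or a disjoint union of components. In the product $T\times\mathcal G$, an edge with letter $a$ moves the first coordinate to its $a$-successor, and is absent if there is none. Other edges leave that coordinate unchanged. A vertex $(t,g)$ in which $g$ is a state is a *state vertex*. A *region over $T$* is a nonempty subgraph $H$ of the product in which every vertex has an outgoing edge and every state vertex keeps all its outgoing edges.

A *witness for Eve* on $H$ is a finite graph $U$ with a homomorphism to $H$, onto on vertices, such that:

1. Every vertex of $U$ has an outgoing edge.
2. If the image of $u$ does not belong to Eve, then every edge of $H$ leaving that image lifts to an edge leaving $u$.
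3. Every cycle of $U$ whose projection to $T$ has sign $+$ has an even least priority.

A *witness for Adam* is defined dually, with sign $-$ and an odd least priority. A region is *good* if it has witnesses for both players. We use two observations.

**(W1)** Let $U$ and $U'$ be witnesses for opposite players on $H$, and let $U_0\subseteq U$ be nonempty and closed under successors. Then the image $H_0$ of the vertices and edges of $U_0$ is a good region. Its witnesses are $U_0$ and the preimage of $H_0$ in $U'$.

Indeed, $H_0$ omits outgoing edges only at vertices that belong to the player of $U$. At such a vertex it keeps at least one edge, and $U'$ lifts all of them.

**(W2)** Over a component, a nonempty successor-closed part of a witness has a state vertex over every vertex $t$. From there it can follow every path that starts at $t$. This is immediate from conditions 1 and 2.

**Lemma 7.** Let $H$ be a good region over a component $T$. There are good regions $H_C$, one over each child $C$ of $T$, such that
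$$(c,g)\mapsto(\mathrm{parent}(c),g)$$
maps the state vertices of $\bigcup_C H_C$ injectively into those of $H$.

*Proof.* We may assume that $T$ has children and, by symmetry, that they have sign $+$. Write $K=K_T$, and let $U$ be Adam's witness on $H$.

Let $\hat H$ consist of the pairs $(c,v)$ with $c\in K$ and $(\mathrm{parent}(c),v)\in H$. Let $\hat U$ consist of the pairs $(c,u)$ with $u\in U$ lying over $\mathrm{parent}(c)$. In both graphs, keep the edges that $c$ can follow. Lift Eve's witness in the same way. Then $\hat H$ is a good region over $K$, and it meets every child by (W2).

Call a pair of subgraphs $E\subseteq\hat H$ and $V\subseteq\hat U$ *closed* if:

- $E$ is a good region, with $V$ as Adam's witness.
- Whenever $(c,u)\in V$ lies over a state vertex $(c,g)$, and $(c',g)\in E$ for some $c'$ with the same parent as $c$, we have $(c',u)\in V$.

We call the passage from $(c,u)$ to $(c',u)$ a *switch*. The pair $(\hat H,\hat U)$ is closed. We prove, by induction on the number of edges of $E$, that for every closed pair the required regions exist inside $E$, for all the children that $E$ meets.

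*Making the least priority even.* Over each child that $E$ meets, choose a bottom SCC of Eve's witness. Apply (W1) to their union. This gives a closed pair that meets the same children and has no more edges. We rename it $(E,V)$.

By (W2), each chosen SCC has a cycle that uses all its edges and follows a decisive path of the child. This cycle has sign $+$, so its least priority is even. Hence the least priority in $E$ is even.

*Splitting the pair.* Add the switches to $V$ as extra edges, and let $V_1$ be a bottom SCC of the resulting graph. Let $E_1$ be its image, ignoring switches. By (W1), the pair $(E_1,V_1)$ is closed. Let $(E_2,V_2)$ be the part of $(E,V)$ over the children that $E_1$ does not meet. It is closed or empty.

A state vertex of $E_1$ and one of $E_2$ cannot have the same image in $H$, since a switch would then leave $V_1$. So if $E_1\ne E$, we apply the induction hypothesis to the two pairs, both of which are smaller, and combine the results.

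*The case $E_1=E$.* Now $V_1$ has an edge with the least priority of $E$. Every path of $V_1$, with switches allowed, extends to a cycle through this edge. Erasing the switches and the $K$-coordinates gives a cycle of $U$ with an even least priority. Since $U$ is a witness for Adam, its projection to $T$ has sign $+$. By Lemma 4(a),
$$\text{every finite path of } V_1\text{, with switches allowed, projects to a word of } F_T. \tag{2}$$

For each child $C$ that $E$ meets, follow the word $z_C$ of Lemma 4(b) in the part of $V_1$ over $C$, without switches. Let $V_C$ be the set of vertices reachable without switches from the end of this path, and let $H_C$ be its image. It is good by (W1).

Suppose that $(c,g)\in H_C$ and $(c',g)\in H_{C'}$ are state vertices, and that $c$ and $c'$ have the same parent. Some $(c,u)\in V_C$ over $(c,g)$ ends a path whose projection is a word $z_Cy$ with $K\cdot z_Cy=\{c\}$. We can switch to $(c',u)$ and then follow any $x\in\mathrm{Fol}(c')$. By (2), $z_Cyx\in\mathrm{Fact}(K)$, and therefore $x\in\mathrm{Fol}(c)$. By symmetry the two follower sets are equal, so $c=c'$ by Lemma 4(b). ∎

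*Proof of Proposition 6.* We first claim that a good region over a component has at least as many state vertices over each node $t$ as there are leaves below $t$. For a leaf this is (W2). For the other nodes it follows from Lemma 7, by induction from the deepest level.

Now take finite-memory GFG strategies of Eve and Adam for $\mathcal G$. For each of them, form the reachable part of the product of $R\times\mathcal G$ with its memory, leaving the letters and the opponent's moves unrestricted. Let $H$ be the intersection of the images of these two graphs in $R\times\mathcal G$. It contains the initial vertex.

At a vertex of $H$ that belongs to one player, the other player's graph allows all edges. Hence $H$ is a region, and its preimages in the two graphs satisfy conditions 1 and 2. They satisfy condition 3 and its dual because repeating a reachable cycle gives a play that agrees with the strategy. So $H$ is good.

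The region $H$ has a state vertex over every root, and its part over any irreducible SCC of $R$ is good. By the claim, it has at least as many state vertices as the forest has leaves.

Finally, let $(r,g)$ be a state vertex of $H$. Eve's strategy shows that every word in the residual $r$ is accepted from $g$. Adam's strategy shows that every other word is rejected from $g$. (This is the Myhill–Nerode argument of [BL19].) Thus $g$ determines $r$, and $H$ has at most as many state vertices as $\mathcal G$ has states. Together with Lemma 5, this proves the proposition. ∎

## 5 Construction

**Theorem 8.** Given NBWs for a language $L\subseteq\Sigma^\omega$ and for its complement, with $N$ states in total, one can construct an alternating GFG parity automaton for $L$ with $s(L)$ states and at most $2N+1$ priorities, in deterministic time polynomial in $N$, $|\Sigma|$ and $s(L)$.

The algorithm is not given $s(L)$. It builds the forest from the top, and the main task is to compute the children of a component $T$. Lemma 9 finds a word that belongs to a missing child, and Lemma 10 turns this word into a child.

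By Lemma 3 we know the sign of $T$. By symmetry we assume that it is $-$. Write $K=K_T$ and $F=F_T=\mathrm{Fact}(T^+)$. The algorithm knows the nondeterministic graph $T^+$, so it can test compressed words for membership in $F$. It does not know $K$.

**Lemma 9.** Given $T$ and some of its children, one can in polynomial time either establish that there are no other children, or find a nonempty word $z\in F$ that labels no path in the given children.

*Proof.* Let $K'$ be the union of the given children. For each SCC $S$ of $T^+$, we grow a path in $S$, starting with a single edge. Let $z$ be its current label and $p$ its endpoint. While $K'\cdot z$ contains a vertex $c$, search the product $S\times K'$ for a word in $\mathrm{Fol}(p)\setminus\mathrm{Fol}(c)$, and extend the path by it. This is a reachability problem, because $K'$ is deterministic.

Every extension decreases $|K'\cdot z|$. If this number reaches zero, we return $z$. If a search fails, then $\mathrm{Fact}(S)\subseteq\mathrm{Fact}(K')$ by (G2). If that happens for every $S$, then $F=\mathrm{Fact}(K')$, and there is no other child by (G1) and maximality. ∎

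Define the *rank* of $z\in F$ to be $|K\cdot z|$. It lies between $1$ and $|K|$. We shall try to learn a deterministic graph for the language $\{x\mid zx\in F\}$. If $z$ has rank greater than one, this graph can be exponentially larger than $K$. We therefore impose a budget, and show that exceeding it also gives progress.

**Lemma 10.** Given $T$, a nonempty compressed word $z\in F$ and a number $b\geq 1$ in unary, one can compute in polynomial time either

(i) a child $C$ of $T$ with $z\in\mathrm{Fact}(C)$, or

(ii) a word $z'\in F$ with prefix $z$, whose rank is smaller than that of $z$ if $b\ge|K|$.

In case (ii), the number of rules added to the program for $z$ is polynomial in $N$, $|\Sigma|$, $|T|$ and $b$.

*Proof.* We maintain a prefix-closed set $U$ of words $u$ with $zu\in F$, and a set $X$ of test words. Initially $U=\{\epsilon\}$ and $X=\{\epsilon\}\cup\Delta_T$. Let
$$\mathrm{row}(u)=\{x\in X\mid zux\in F\}.$$
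The words of $U$ will always have pairwise distinct rows.

*Forming a hypothesis.* While there are $u\in U$ and $e\in\Delta_T$ such that $zue\in F$ and $\mathrm{row}(ue)$ is not the row of a word in $U$, add $ue$ to $U$. As soon as $|U|>b$, go to the last step of the proof.

Otherwise, define a deterministic graph $G$ on $U$. Whenever $zue\in F$, it has an $e$-edge from $u$ to the word of $U$ whose row is $\mathrm{row}(ue)$. This graph has three properties.

- Reading $u\in U$ from $\epsilon$ leads to $u$, since $U$ is prefix-closed.
- Every vertex has an outgoing edge, since every word of $F$ can be extended within $F$.
- Consecutive labels $e,e'$ form a path of $T$. Indeed, $e'\in X$ gives $zuee'\in F$, where $u$ is the source of the first edge.

Call a word $w$ a *counterexample* if exactly one of $zw\in F$ and $w\in\mathrm{Fol}_G(\epsilon)$ holds.

*Testing the hypothesis.* First search for a word $w$ with $zw\in F$ that $G$ cannot read from $\epsilon$. This is a reachability problem in $T^+\times G$. If such a word exists, we obtain a counterexample of polynomial length.

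Suppose that there is none. Let $D$ be a bottom SCC of $G$, which is a graph over $T$. We claim that
$$\text{if } u\in D \text{ and } C \text{ is a child with } zu\in\mathrm{Fact}(C),\text{ then } \mathrm{Fact}(C)\subseteq\mathrm{Fact}(D). \tag{3}$$
To see this, take $c\in C\cdot zu$. Every $x\in\mathrm{Fol}(c)$ satisfies $zux\in F$, so $G$ reads $x$ from $u$, and it does so inside $D$. Now (G2) gives (3).

Use Lemma 3 to compute the sign of $D$ and a decisive word $x$.

- Suppose that the sign is $+$. Every path of $D$ lies on a cycle of sign $+$, so $\mathrm{Fact}(D)\subseteq F$. Choose $u\in D$ and a child $C$ with $zu\in\mathrm{Fact}(C)$. By (3), (G1) and maximality, $\mathrm{Fact}(D)=\mathrm{Fact}(C)$. Merging the vertices of $D$ with equal follower sets gives $C$, and we return it.
- Suppose that the sign is $-$. Choose $u\in D$ from which $x$ can be read. If $zux$ were in $\mathrm{Fact}(C)$ for a child $C$, then (3) would contradict Lemma 4(c). So $zux\notin F$, and $ux$ is a counterexample.

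*Using a counterexample.* Let $w=e_1\cdots e_m$ be a counterexample. Let $u_i$ be the vertex of $G$ reached from $\epsilon$ by $e_1\cdots e_i$, if it exists. Let $h(i)$ be true when $u_i$ exists and $zu_ie_{i+1}\cdots e_m\in F$. Then $h(0)\ne h(m)$. Binary search on the compressed word finds, in polynomial time, an index $i$ with $h(i)\neq h(i+1)$.

Both $u_i$ and $u_{i+1}$ exist, as otherwise both values would be false. Add $e_{i+2}\cdots e_m$ to $X$. This separates the row of $u_ie_{i+1}$ from that of $u_{i+1}$, which was the only word of $U$ with the same row. We return to forming a hypothesis, and $U$ grows. Hence at most $b$ counterexamples are used.

*Exceeding the budget.* Suppose that $|U|>b$. List as $w_1,\dots,w_r$ all the words $zux\in F$ with $u\in U$ and $x\in X$. Put $z_0=z$. For $j=1,\dots,r$, let $z_j=z_{j-1}yw_j$ if some $y$ puts this word in $F$, and let $z_j=z_{j-1}$ otherwise. Reachability in $T^+$ decides this and gives such a $y$ of length at most $|T^+|$. We return $z'=z_r$.

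Assume that $b\ge|K|$. There are more than $|K|$ words $u\in U$, and each set $K\cdot zu$ is nonempty. So for two distinct words $u,u'\in U$, these sets share a vertex $c$. Their rows differ, say $zux\in F$ and $zu'x\notin F$. Then $c$ cannot read $x$, and
$$|K\cdot zux|<|K\cdot zu|\le|K\cdot z|.$$
Thus some $w_j$ has smaller rank than $z$.

If this $w_j$ was appended, then $z'$ has smaller rank than $z$ by (1). If it was not, take a child $C$ with $w_j\in\mathrm{Fact}(C)$. Since $C$ is strongly connected, the failure to append $w_j$ means that $z_{j-1}\notin\mathrm{Fact}(C)$. But $z\in\mathrm{Fact}(C)$, because $z$ is a prefix of $w_j$. So some vertex of $K\cdot z$ cannot read the remainder of $z_{j-1}$, and the rank drops in this case too.

Finally, the words in $U$ have length at most $b$. The added tests are suffixes of counterexamples, whose programs have polynomial size and do not refer to $z$. All copies of $z$ in $z'$ share one program. This gives the bound on the number of new rules. ∎

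*Proof of Theorem 8.* We first construct $R$. Represent a word $u$ by the sets $P_u^+$ and $P_u^-$ of states that it reaches in $\mathcal N_+$ and $\mathcal N_-$. We have $u^{-1}L\subseteq v^{-1}L$ if and only if no word is accepted both by $\mathcal N_+$ from $P_u^+$ and by $\mathcal N_-$ from $P_v^-$. So equality of residuals is decidable in time polynomial in $N$ and $|\Sigma|$. A breadth-first search that keeps one representative per residual constructs $R$ in polynomial time.

Now consider a component $T$ that has already been constructed. We compute its sign by Lemma 3. As long as Lemma 9 returns a word $z$, we call Lemma 10 with $b=1,2,3,\dots$, first on $z$ and then on the word returned by the previous call.

The rank never increases. It decreases in every call with $b\ge|K_T|$ that does not return a child. So a child is returned within $2|K_T|$ calls, and all programs stay of polynomial size. The child is new, since it has a path labeled by the original word $z$. Hence we find all the children of $T$ in time polynomial in $N$, $|\Sigma|$, $|R|$, $|T|$ and $|K_T|$.

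By Proposition 6, every level of the forest has at most $s(L)$ nodes, and there are at most $2N$ levels. Each component is processed once. The forest, and with it $\mathcal A_L$, is therefore computed within the stated time. Correctness is Lemma 5. ∎

**Remark 11.** The automaton for the complement cannot be omitted unless P = PSPACE. Otherwise, run the algorithm on a given NBW for the time that it is allowed when $s(L)=1$. The NBW is universal exactly when the result is a one-state automaton that accepts $a^\omega$ for every letter $a$. This would decide a PSPACE-complete problem [SVW87] in polynomial time.

## 6 Applications

The size $|\varphi|$ of an LTL formula is its number of distinct subformulas. Its alphabet consists of the valuations of its propositions. We write $s(\varphi)$ for $s(L(\varphi))$.

**Corollary 12.** An alternating GFG parity automaton with the least possible number of states can be computed

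- from an LTL formula $\varphi$, in time $2^{O(|\varphi|)}s(\varphi)^{O(1)}$, and
- from an arbitrary alternating parity automaton for $L$, with a description of length $n$, in time $2^{n^{O(1)}}s(L)^{O(1)}$.

*Proof.* NBWs for $\varphi$ and $\neg\varphi$ can be constructed in time $2^{O(|\varphi|)}$ [VW94]. NBWs for an alternating parity automaton and its dual can be constructed in time $2^{n^{O(1)}}$ (see [BKLS20]). Apply Theorem 8. ∎

**Corollary 13.** Let $\varphi$ be an LTL formula, and let $M$ be a finite labeled game arena or Markov decision process, with a description of length $m$. The following can be done in time $2^{O(|\varphi|)}(m\cdot s(\varphi))^{O(1)}$.

(a) If $M$ is an arena, compute a parity game with the same winner as the game on $M$ with objective $\varphi$. From a positional winning strategy in the parity game, compute a sequential circuit that implements a winning strategy on $M$.

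(b) If $M$ is a Markov decision process, compute the maximal probability of satisfying $\varphi$.

*Proof.* Let $L=L(\varphi)$, and construct $\mathcal A_L$ together with its forest.

(a) Take the product of $M$ and $\mathcal A_L$. Suppose that Eve wins it; the other case is symmetric. She plays on $M$ by following her positional strategy, while simulating senior choices for Adam in $\mathcal A_L$. Every resulting play of $\mathcal A_L$ is accepting, so its word is in $L$ by Lemma 5.

Senior choices depend only on the order of the ages of the nodes. After a letter $a$, the age of a node is one more than the greatest age of its $a$-predecessors, or zero if it has none. So the order can be stored in polynomially many bits and updated in polynomial time.

(b) Resolve all choices of $\mathcal A_L$ uniformly at random. Given the past, each choice is senior with probability at least $1/s(\varphi)$. By the conditional Borel–Cantelli lemma, almost surely every priority that is emitted infinitely often comes with infinitely many senior choices. This holds even if the letters depend on earlier choices.

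By Lemma 5, the play is therefore almost surely accepting exactly when the word satisfies $\varphi$. A strategy in the product with $M$ is a randomized strategy in $M$, and every strategy in $M$ can be used in the product. So the product is a Markov decision process with a parity objective and the same value. That value is computable in polynomial time [CJH04]. ∎

The parity game in (a) can be solved in quasi-polynomial time [CJKLS17]. With the polynomial algorithm recently announced by OpenAI (see [Com26]), the bound of Corollary 13 covers the whole synthesis procedure. None of our proofs depends on that algorithm.

## 7 Succinctness

We now show that the bound of Corollary 12 can be exponentially below the cost of any determinization.

**Theorem 14.** For every $n\ge1$ there is an LTL formula $\varphi_n$ of size $O(n)$ such that:

(a) $s(\varphi_n)=O(8^n)$, so our translation takes time $2^{O(n)}$.

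(b) Every deterministic automaton for $\varphi_n$, with any acceptance condition on the set of transitions taken infinitely often, has more than $2^{2^{n-1}-1}$ states.

*Proof.* Let $m=2^n$ and $[m]=\{0,\dots,m-1\}$. We use a proposition $\mathsf q$ and propositions $x_1,\dots,x_n,y_1,\dots,y_n$, which encode two numbers $x,y\in[m]$. A letter in which $\mathsf q$ holds is a *query* for $x$, and its $y$ is ignored. Any other letter is an *entry* $(x,y)$.

The *table* of a function $g:[m]\to[m]$ is the word $(0,g(0))\cdots(m-1,g(m-1))$. Let $L_n$ consist of the words with a suffix $i_1g_1i_2g_2\cdots$ of alternating queries and tables such that
$$i_{t+2}=g_t(i_{t+1})\qquad\text{for all } t.$$

Write $\mathsf N\psi$ for $\mathsf X(\neg\mathsf q\ \mathsf U\ (\mathsf q\wedge\psi))$, which says that $\psi$ holds at the next query. Let $\mathit{format}$ say that a query is followed by an entry with $x=0$, that an entry with $x<m-1$ is followed by one with $x+1$, and that an entry with $x=m-1$ is followed by a query. This needs $O(n)$ subformulas. The language $L_n$ is defined by
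$$\varphi_n=\mathsf{FG}\Big(\mathit{format}\wedge\Big[\Big(\neg\mathsf q\wedge\bigwedge_k(x_k\leftrightarrow\mathsf N x_k)\Big)\to\bigwedge_k(y_k\leftrightarrow\mathsf{NN}x_k)\Big]\Big).$$

(a) Consider a deterministic graph $P$ that, just before a query, stores the next two expected queries $(i,j)$. It can read only a query for $i$, followed by a table $g$. While reading the table it records $g(j)$, and it ends in $(j,g(j))$. This graph has $O(m^3)$ vertices. A word is in $L_n$ exactly when one of its suffixes labels a path of $P$.

Our automaton follows $P$, emitting priority $2$. When there is no edge, it emits $1$ and lets Eve choose any vertex. It accepts only words of $L_n$. On a word of $L_n$, Eve wins by always choosing a vertex of maximal age, as in Lemma 5. Hence the automaton is GFG.

(b) Suppose that a complete deterministic automaton for $L_n$ has $k\le2^{m/2-1}$ states, all reachable. For each state $e$, choose a set $\Gamma_e$ of at least $m^m/k$ functions whose tables all lead from $e$ to the same state. Let
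$$Y_e=\{\,j\in[m] : |\{g(j)\mid g\in\Gamma_e\}|>m/2\,\}.$$
Then $|\Gamma_e|\le m^m2^{-(m-|Y_e|)}$, so $m-|Y_e|\le\log_2k\le m/2-1$.

Define a graph on the pairs $(e,j)$ with $j\in Y_e$. Let $e'$ be the state reached from $e$ by a table in $\Gamma_e$ followed by a fixed query for $j$. For each $g\in\Gamma_e$ with $g(j)\in Y_{e'}$, put an edge from $(e,j)$ to $(e',g(j))$, labeled by the table of $g$ and that query. Every infinite path of this graph spells a word of $L_n$.

There are at least $m/2+1$ values $g(j)$, and at most $m/2-1$ of them lie outside $Y_{e'}$. So every vertex has two outgoing edges with different values of $g(j)$.

Take a cycle through all the edges of a bottom SCC. Suppose that it starts at $(e,j)$ with the table of $g$, and let $v$ be its label. Let $g'$ be the function of another edge from $(e,j)$, with $g'(j)\neq g(j)$. Obtain $v'$ from $v$ by replacing the first table with that of $g'$.

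Both $v$ and $v'$ lead the automaton from $e$ to $e$. Every transition used on $v'$ is also used on $v$, because the cycle includes the edge of $g'$. Let $u$ lead from the initial state to $e$. Then the runs on $uv^\omega$ and $u(vv')^\omega$ take the same transitions infinitely often. But the first word is in $L_n$, while the second violates the recurrence at every copy of $v'$. This is a contradiction. ∎

## 8 Conclusions

**Succinctness can be exploited.** Whenever an LTL specification has a small GFG parity automaton, one can be found at a cost that is polynomial in its size and singly exponential in the formula. The worst case remains doubly exponential, because $s(\varphi)$ can be that large. However, a mere existence proof of singly exponential GFG automata for a class of formulas now gives a singly exponential translation for that class, always by the same algorithm.

**The role of alternation.** The construction treats the language and its complement symmetrically. Eve searches for a surviving path at one level of the forest, and Adam does so at the next. This symmetry lets us compute each level from the one above it, with no exponential dependence on the number of levels. Our theorem does not give a nondeterministic GFG automaton in time polynomial in the smallest nondeterministic one. We have also made no attempt to optimize the degree of the polynomial.
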